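# Lorentzian Aubry–Mather theory from a cone of loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main theorems of Suhr's Aubry–Mather theory for class A spacetimes. The homology classes and lengths of based causal loops form a semigroup at bounded distance from a convex cone. This gives the stable time separation, with a sharper error bound, and then the maximal measures and calibrations. One Taylor expansion of the squared Lorentzian distance gives all three graph theorems. Two of these are false as originally stated for certain degenerate cohomology classes; we give a counterexample and prove corrected statements.

## 1. Setting and results

Throughout, $(M,g)$ is a closed, connected, time-oriented Lorentzian manifold of **class A**. This means that any two points are joined by a timelike curve (equivalently, every point lies on a timelike loop), and that the Abelian cover $\bar M$ is globally hyperbolic. "Causal" and "timelike" mean future-directed. Curves are piecewise smooth, and constant curves count as causal.

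Fix a Riemannian metric $g_R$. Write $|v|_g=\sqrt{-g(v,v)}$, and let $L(\gamma)$ and $|\gamma|$ be the Lorentzian and Riemannian lengths of $\gamma$. On $\bar M$, write $\le$ and $\ll$ for the causal and chronological relations and $d$ for the time separation. Put $\hat d(x,y)=d(x,y)$ if $x\le y$, and $\hat d(x,y)=-\infty$ otherwise. Thus $d=\max(\hat d,0)$.

The deck group $\Gamma=H_1(M,\mathbb Z)$ acts by $x\mapsto x+k$. It maps with finite kernel onto a lattice in $H=H_1(M,\mathbb R)$; we suppress this map. Let $b=\dim H$, and fix any norm on $H$, for example the stable norm. Fix a closed $H$-valued 1-form $\Omega$ whose integral over each loop is its homology class. Put $[\gamma]=\int_\gamma\Omega$, and $y-x=[\gamma]$ for any curve $\gamma$ from $x$ to $y$ in $\bar M$.

The **stable time cone** $\mathfrak T\subset H$ is the closure of the cone over the classes of causal loops. Set
$$\mathfrak T_\varepsilon=\{h\in\mathfrak T:\operatorname{dist}(h,\partial\mathfrak T)\ge\varepsilon\|h\|\},\qquad \mathfrak T^*=\{\alpha\in H^1(M,\mathbb R):\alpha|_{\mathfrak T}\ge0\}.$$

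The results section of [S1] states eight theorems. We group them into four, with the numbers from [S1] in brackets.

**Theorem 1** [2.2]. *There is a unique function $\mathfrak l:\mathfrak T\to\mathbb R$ such that:*

1. *for every $\varepsilon>0$ there is $C(\varepsilon)<\infty$ with $|\mathfrak l(y-x)-d(x,y)|\le C(\varepsilon)$ whenever $y-x\in\mathfrak T_\varepsilon$;*
2. *$\mathfrak l(\lambda h)=\lambda\mathfrak l(h)$ for $\lambda\ge0$;*
3. *$\mathfrak l(h+h')\ge\mathfrak l(h)+\mathfrak l(h')$;*
4. *$\mathfrak l(h)=\limsup_{\mathfrak T\ni h'\to h}\mathfrak l(h')$ for $h\in\partial\mathfrak T$.*

*Moreover, if we put $\mathfrak l=-\infty$ outside $\mathfrak T$, there is $e\in\mathfrak T^\circ$ such that*
$$\mathfrak l(y-x-e)\le\hat d(x,y)\le\mathfrak l(y-x+e)\qquad\text{for all }x,y\in\bar M.\tag{A}$$
*One can take $C(\varepsilon)=O(1/\varepsilon)$ as $\varepsilon\to0$.*

Let $\mathcal C$ be the compact set of $g_R$-unit causal vectors, with projection $\pi:\mathcal C\to M$. For $v\in\mathcal C$, let $\gamma_v:\mathbb R\to M$ be the geodesic with initial direction $v$, parametrized by $g_R$-arclength. Let $\mathfrak M$ be the set of finite measures on $\mathcal C$ invariant under the flow $(t,v)\mapsto\dot\gamma_v(t)$. Put
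$$\rho(\mu)=\int\Omega(v)\,d\mu,\qquad \mathfrak L(\mu)=\int|v|_g\,d\mu .$$
Call $\mu$ **maximal** if $\mathfrak L(\mu)=\mathfrak l(\rho(\mu))$.

**Theorem 2** [2.10]. *We have $\rho(\mathfrak M)=\mathfrak T$ and $\mathfrak l(h)=\max\{\mathfrak L(\mu):\rho(\mu)=h\}$. There are $b$ maximal ergodic probability measures with linearly independent rotation vectors $\rho$.*

For $\alpha\in\mathfrak T^*$ put $\mathfrak l^*(\alpha)=\inf\{\alpha(h):\mathfrak l(h)=1\}$. By Theorem 2, the functional $\mathfrak l^*(\alpha)\mathfrak L(\mu)-\alpha(\rho(\mu))$ has maximum $0$ on $\mathfrak M$. Let $\mathfrak M_\alpha$ be the set of its maximizers, and $\operatorname{supp}\mathfrak M_\alpha$ the union of their supports.

A **calibration** of $\alpha\in(\mathfrak T^*)^\circ$ is a Lipschitz function $\tau:\bar M\to\mathbb R$ with
$$\tau(x+k)=\tau(x)+\alpha(k),\qquad \tau(y)-\tau(x)\ge\mathfrak l^*(\alpha)\,d(x,y)\quad\text{for }x\le y.$$
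The inequality, like its local form used in [S1], says that $\tau(\gamma(t))-\mathfrak l^*(\alpha)\int_0^t|\dot\gamma|_g$ is nondecreasing along causal curves. Let $\mathfrak V(\tau)$ be the set of $v\in\mathcal C$ for which this function is constant along the lifts of $\gamma_v$.

A **limit measure** of $\gamma_v$ is a positive multiple of a weak-$*$ limit of the uniform probability measures on $\dot\gamma_v|_{[s_n,t_n]}$, where $t_n-s_n\to\infty$. For a covector $\iota$, put $|\iota|^g=|\iota^\sharp|_g$ if $-\iota^\sharp$ is causal, and $|\iota|^g=-\infty$ otherwise.

**Theorem 3** [2.12, 2.21, 2.14]. *Let $\alpha\in(\mathfrak T^*)^\circ$.*

*(a) If $\omega\in\alpha$ and $F$ is a primitive of $\omega$ on $\bar M$, then*
$$\tau_\omega(x)=\liminf_{y\ge x,\ \operatorname{dist}(x,y)\to\infty}\,[F(y)-\mathfrak l^*(\alpha)d(x,y)]$$
*is a calibration of $\alpha$.*

*(b) There is $\kappa(\alpha)>0$ such that the following holds for every calibration $\tau$ of $\alpha$. If $v\in\mathfrak V(\tau)$, then $|v|_g\ge\kappa(\alpha)$ and all limit measures of $\gamma_v$ lie in $\mathfrak M_\alpha$. Also $\emptyset\ne\operatorname{supp}\mathfrak M_\alpha\subset\mathfrak V(\tau)$.*

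*(c) $\mathfrak l^*(\alpha)=\sup_{\omega\in\alpha}\min_{p\in M}|\omega_p|^g$.*

By compactness of $\mathcal C$, a positive lower bound on $|v|_g$ is equivalent to one on the distance from $v$ to the light cones.

**Theorem 4** [2.23, 2.24, 2.25]. *There is $C=C(M,g,g_R)$ such that*
$$\operatorname{dist}(v,w)\,\big(\operatorname{dist}(v,w)+|v|_g+|w|_g\big)\le C\operatorname{dist}(\pi v,\pi w)\tag{B}$$
*whenever $v,w$ lie in the support of one maximal measure, or in $\mathfrak V(\tau)$ for one calibration $\tau$. In particular:*

*(a) Let $\alpha\in\mathfrak T^*$ satisfy*
$$\mathfrak l=0\quad\text{on }\mathfrak T\cap\ker\alpha.\tag{N}$$
*Then $\pi$ is injective on $\operatorname{supp}\mathfrak M_\alpha$, with $\frac12$-Hölder inverse. On the part where $|v|_g\ge\kappa>0$, the inverse is Lipschitz.*

*(b) For $\alpha\in(\mathfrak T^*)^\circ$ and every calibration $\tau$ of $\alpha$, the map $\pi$ is injective on $\mathfrak V(\tau)$. Its inverse is Lipschitz with a constant depending only on $\alpha$.*

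Condition (N) is automatic when $\mathfrak l^*(\alpha)>0$, hence for all interior classes. It is absent from [S1, Theorems 2.23 and 2.24], but those statements are false without a restriction on $\alpha$; see Section 6. The other six theorems are proved with no added hypothesis.

### Previous proofs and what is new

These theorems are due to Suhr [S1], building on Mather [M] and Burago [B]. His are the only proofs I know.

His proof of Theorem 1 uses the structure theory of [S2], in particular the coarse Lipschitz theorem for $d$, which is proved there by cut-and-paste arguments. It then follows Burago's doubling and tripling argument along lattice directions and extends the result to the cone. His Hölder graph theorem uses the crossing lemma [S3, Proposition 3.17]. His Lipschitz graph theorems use a second crossing lemma, obtained by extending the length to a Tonelli Lagrangian and invoking [M]. The passage from crossing lemmas to measures is Mather's surgery on orbits.

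We use none of these results. There are three simplifications.

- One cone yields $\mathfrak T$, $\mathfrak l$ and the error bound together. The coarse Lipschitz theorem becomes a corollary.
- One crossing lemma treats null and timelike directions together.
- Convex duality replaces the surgery on orbits.

Estimate (A), which holds up to and beyond $\partial\mathfrak T$, and estimate (B), whose constant is independent of $\alpha$, strengthen the statements in [S1].

Several ideas are borrowed. The halving step in Lemma 1 is Burago's cutting lemma [B], or the Hobby–Rice theorem [HR], with its usual Borsuk–Ulam proof. Burago's method is also used in [S2] and, for homogenization, in [TY]. Section 4 streamlines Suhr's approach through uniformly timelike maximizers. Crossing arguments go back to Mather, and their use with calibrations is familiar from weak KAM theory [F] and [S1].

### Tools

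Besides basic local Lorentzian geometry [O], Rademacher's theorem and ergodic decomposition, we use the following textbook facts.

- **Borsuk–Ulam.** Every continuous odd map $\mathbb S^n\to\mathbb R^n$ has a zero.
- **Global hyperbolicity** [BEE]. If $x\le y$ in $\bar M$, the causal curves from $x$ to $y$ have bounded Riemannian length. One of them is a geodesic of length $d(x,y)$.
- **Duality** [R, §13]. An upper semicontinuous, concave, positively homogeneous function $H\to[-\infty,\infty)$ vanishing at $0$ is the infimum of its linear majorants.

## 2. The cone of loops and Theorem 1

For a causal curve put
$$X(\gamma)=([\gamma],L(\gamma),|\gamma|)\in H\times\mathbb R^2 .$$
We give this product the maximum norm, and write $B_r$ for closed balls about $0$. The vector $X(\gamma)$ is additive under concatenation, and $\|X(\gamma)\|\le\text{const}\cdot|\gamma|$.

Fix $o\in M$ and a lift $\bar o$. The endpoints of timelike curves from $o$ with $|\gamma|<n$ form an open set. These sets increase with $n$ and cover $M$, so one of them equals $M$. The same holds towards the past. Hence any two points of $M$ are joined by a timelike curve of uniformly bounded Riemannian length. Call these curves **connectors**, and choose $c_0$ with $\|X\|\le c_0/2$ on connectors.

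Adding two connectors **closes up** any causal curve to a loop at $o$. This changes $X$ by at most $c_0$ and does not decrease $L$. Define
$$S=\{X(\gamma):\gamma\text{ a causal loop at }o\},\qquad K=\overline{\bigcup_{j\ge0}2^{-j}S}.$$
Since $S+S\subset S$, the union is closed under addition and halving. So $K$ is a closed convex cone.

**Lemma 1.** *There is $R$ such that $S\subset K\subset S+B_R$.*

*Proof.* Let $n=b+2$ and let $\gamma:[0,1]\to M$ be a causal loop at $o$. For $z\in\mathbb S^n$, cut $\gamma$ into consecutive arcs $\gamma_0,\dots,\gamma_n$ of parameter lengths $z_0^2,\dots,z_n^2$. The map $z\mapsto\sum_i\operatorname{sgn}(z_i)X(\gamma_i)$ is continuous and odd, so it has a zero. At that zero,
$$\tfrac12X(\gamma)=\sum_{z_i>0}X(\gamma_i).$$
Closing up these arcs gives $\frac12S\subset S+B_r$ with $r=(n+1)c_0$.

If $2^{-j}S\subset S+B_{2r}$, then $2^{-j-1}S\subset\frac12S+B_r\subset S+B_{2r}$. By induction, $R=2r+1$ works. ∎

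**Lemma 2.** *There is $c_1$ such that $0\le s,t\le c_1\|h\|$ for all $(h,s,t)\in K$.*

*Proof.* By compactness of the unit sphere, it suffices to exclude a nonzero $Y=(0,s,t)\in K$. Lemma 1 would give loops $\gamma_n$ at $o$ with $\|X(\gamma_n)-nY\|\le R$. Their classes are bounded, so their lifts from $\bar o$ end in a finite set. But $|\gamma_n|\to\infty$, contradicting global hyperbolicity. ∎

Thus the projection $K\to H$ is proper, and its image is a closed convex cone contained in $\mathfrak T$. Closing up high iterates of any causal loop $\gamma$ shows that $X(\gamma)\in K$. So the image equals $\mathfrak T$.

The cone $\mathfrak T$ contains no line. Indeed, if $(h,s,t)$ and $(-h,s',t')$ lie in $K$, then $t+t'=0$ by Lemma 2. Hence $t=0$, and so $h=0$. It follows that $(\mathfrak T^*)^\circ\ne\emptyset$.

Define
$$\mathfrak l(h)=\max\{s:(h,s,t)\in K\text{ for some }t\},$$
with value $-\infty$ outside $\mathfrak T$. Because $K$ is a closed convex cone with proper projection, $\mathfrak l$ is positively homogeneous, superadditive and upper semicontinuous. On $\mathfrak T$ we have $0\le\mathfrak l(h)\le c_1\|h\|$. In particular $\mathfrak l$ is **monotone**: $\mathfrak l(h')\ge\mathfrak l(h)$ if $h'-h\in\mathfrak T$.

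**Lemma 3.** *Let $\Gamma^+=\{k\in\Gamma:\bar o\ll\bar o+k\}$. For every nonempty finite $E\subset\Gamma$ there is $e_0\in\Gamma^+$ with $e_0+E\subset\Gamma^+$.*

*Proof.* The set $\Gamma^+$ is a nonempty semigroup, so $\Gamma'=\Gamma^+-\Gamma^+$ is a subgroup. Given $z\in\bar M$, choose $k,j$ with $\bar o+k\ll z\ll\bar o+j$. Every admissible $k$ satisfies $j-k\in\Gamma^+$, so the class of $k$ in $\Gamma/\Gamma'$ depends only on $z$.

This class is locally constant in $z$, since $\ll$ is open, and hence constant. Translating $z$ by an element of $\Gamma$ adds that element to the class. Therefore $\Gamma'=\Gamma$.

Write each $k\in E$ as $a_k-b_k$ with $a_k,b_k\in\Gamma^+$, and take $e_0=\sum_{k\in E}b_k$. ∎

In particular $\mathfrak T$ spans $H$, so $\mathfrak T^\circ\neq\emptyset$. Comparison with a small multiple of the class of a timelike loop shows that $\mathfrak l>0$ on $\mathfrak T^\circ$.

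**Proof of (A).** Take $e_0$ from Lemma 3 for $E=\{k\in\Gamma:\|k\|\le R+c_0\}$. Let $e_1$ be a multiple of an interior point of $\mathfrak T$, so large that $\mathfrak l(e_1)\ge R$ and $e_1+B_{c_0}\subset\mathfrak T$. Put $e=e_0+e_1$.

A causal curve $\gamma$ from $x$ to $y$ closes up in $M$ to a loop whose class $k$ is within $c_0$ of $y-x$. By monotonicity, $L(\gamma)\le\mathfrak l(k)\le\mathfrak l(y-x+e)$. This is the upper bound.

For the lower bound we may assume $y-x-e\in\mathfrak T$, so that $h=y-x-e_0\in\mathfrak T$. Lemma 1 gives a causal loop $\gamma$ at $o$, of class $j\in\Gamma$, with
$$\|j-h\|\le R,\qquad L(\gamma)\ge\mathfrak l(h)-R\ge\mathfrak l(y-x-e).$$
Lifting two connectors gives $k,k'\in\Gamma$ with $x\ll\bar o+k$, $\ \bar o+k'\ll y$ and $\|(k'-k)-(y-x)\|\le c_0$. Then $k'-k-j\in e_0+E\subset\Gamma^+$, and so
$$x\ll\bar o+k\le\bar o+k+j\ll\bar o+k'\ll y.$$
A lift of $\gamma$ realizes the second step. Hence $\hat d(x,y)\ge L(\gamma)$. ∎

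**Proof of Theorem 1.** Properties 2 and 3 were shown above. Property 4 follows from upper semicontinuity and $\mathfrak l(h+te)\ge\mathfrak l(h)$ for $t>0$.

For property 1 we may assume $\varepsilon\le1$. Let $h=y-x\in\mathfrak T_\varepsilon$. If $h=0$, then (A) gives $0\le d(x,y)\le c_1\|e\|$. Otherwise put $\lambda=\|e\|/(\varepsilon\|h\|)$, so that $\lambda h\pm e\in\mathfrak T$. Then (A) and monotonicity give
$$(1-\lambda)\,\mathfrak l(h)\le d(x,y)\le(1+\lambda)\,\mathfrak l(h),$$
the left inequality being trivial when $\lambda>1$. In both cases
$$|d(x,y)-\mathfrak l(h)|\le c_1\|e\|/\varepsilon .$$

For uniqueness, let $\mathfrak l'$ have properties 1–4. At lattice points $k\in\mathfrak T^\circ$, properties 1 and 2 force $\mathfrak l'(k)=\lim_n d(x,x+nk)/n$. Homogeneity and the continuity of concave functions then determine $\mathfrak l'$ on $\mathfrak T^\circ$. On $\partial\mathfrak T$, properties 3 and 4 force $\mathfrak l'(h)=\lim_{t\downarrow0}\mathfrak l'(h+te)$. ∎

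*Remark.* The same use of monotonicity gives $\mathfrak l(h+u)\le\mathfrak l(h)+c_1\|u\|/\varepsilon$ for $h\in\mathfrak T_\varepsilon$, $u\in H$ and $\varepsilon\le1$. Together with property 1, this is the coarse Lipschitz theorem of [S2], with constant $O(1/\varepsilon)$.

## 3. Proof of Theorem 2

For a probability measure $\mu\in\mathfrak M$, invariance and closing up give
$$(\rho(\mu),\mathfrak L(\mu),1)=\frac1T\int X(\gamma_v|_{[0,T]})\,d\mu(v)\in K+B_{c_0/T}.$$
Letting $T\to\infty$ shows that $\rho(\mu)\in\mathfrak T$ and $\mathfrak L(\mu)\le\mathfrak l(\rho(\mu))$. By scaling, this holds on all of $\mathfrak M$.

Conversely, let $h\in\mathfrak T$. Lemma 1 gives causal loops $\gamma_n$ at $o$ with
$$\|[\gamma_n]-nh\|\le R,\qquad L(\gamma_n)\ge n\,\mathfrak l(h)-R.\tag{1}$$
Replace each by a maximizing geodesic with the same lifted endpoints, parametrized by $g_R$-arclength. This preserves (1), and $|\gamma_n|=O(n)$ by Lemma 2.

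The measures $f\mapsto\frac1n\int f(\dot\gamma_n(t))\,dt$ on $\mathcal C$ therefore have a weak-$*$ limit point $\mu$. It is invariant, because flowing for time $s$ changes these integrals by at most $2|s|\,\|f\|_\infty/n$. By (1), $\rho(\mu)=h$ and $\mathfrak L(\mu)\ge\mathfrak l(h)$. So $\mu$ is maximal.

Let $\mu=\int\nu\,dP(\nu)$ be its ergodic decomposition. Jensen's inequality gives
$$\mathfrak l(h)=\int\mathfrak L(\nu)\,dP\le\int\mathfrak l(\rho(\nu))\,dP\le\mathfrak l(h),$$
so almost every $\nu$ is maximal. Thus $h=\int\rho(\nu)\,dP$ lies in the span of the rotation vectors of maximal ergodic measures. Since $\mathfrak T$ spans $H$, these vectors contain a basis. ∎

## 4. Proof of Theorem 3

An interior class $\alpha$ is positive on $\mathfrak T\setminus\{0\}$. So $\mathfrak l$ attains a positive maximum on the compact set $\mathfrak T\cap\{\alpha=1\}$, and this maximum is $1/\mathfrak l^*(\alpha)$. By scaling we may assume $\mathfrak l^*(\alpha)=1$. We call such classes, and their calibrations, **normalized**. Then $\alpha\ge\mathfrak l$, with equality at some $h_\alpha\ne0$.

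Fix $\omega\in\alpha$ with primitive $F$, and define the action $A(\gamma)=\int_\gamma\omega-L(\gamma)$. Causal loops at $o$ satisfy $A\ge0$. By Lemma 2 they also satisfy $\int_\gamma\omega\ge c|\gamma|$ for some $c>0$. Closing up gives a constant $a$ such that all causal curves satisfy
$$A(\gamma)\ge-a,\qquad \int_\gamma\omega\ge c|\gamma|-a.\tag{2}$$

**Lemma 4.** *For every $\beta$ there are $T,\kappa>0$ such that, if $v\in\mathcal C$ and $A(\gamma_v|_{[0,t]})\le\beta$ for some $t\ge T$, then $|v|_g\ge\kappa$.*

*Proof.* Choose $T>0$ with $cT\ge2a+\beta+1$. Applying (2) to $\gamma_v|_{[T,t]}$ gives $A(\gamma_v|_{[0,T]})\le\beta+a$. The second inequality in (2) then gives $L(\gamma_v|_{[0,T]})\ge1$. The set of $v\in\mathcal C$ with this last property is compact and contains no null vector. ∎

**Proof of (a).** We have $\tau_\omega(x)=\liminf_{y\to\infty}[F(y)-\hat d(x,y)]$. By (2), $\tau_\omega-F\ge-a$. The loops (1) for $h=h_\alpha$ have bounded action, and their classes tend to infinity. Preceding them by a connector from $x$ shows that $\tau_\omega-F<\beta$ for some constant $\beta$. So $\tau_\omega$ is finite.

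Equivariance is inherited from $F$. For $x\le z$, the reverse triangle inequality $\hat d(x,y)\ge d(x,z)+\hat d(z,y)$ gives $\tau_\omega(z)-\tau_\omega(x)\ge d(x,z)$.

It remains to prove the Lipschitz bound. Given $x$, choose $y_n\to\infty$ realizing the lower limit, and maximizing geodesics from $x$ to $y_n$. For large $n$ their actions are below $\beta$. By Lemma 4, their initial directions lie in the compact timelike set $\mathcal C_\kappa=\{v\in\mathcal C:|v|_g\ge\kappa\}$, with $\kappa$ independent of $x$.

For $v\in\mathcal C_\kappa$ and a $g_R$-parallel field $\xi$ along $\gamma_v$, consider the curve
$$t\mapsto\exp^{g_R}_{\gamma_v(t)}\big((1-t)\xi(t)\big),\qquad 0\le t\le1.$$
It depends smoothly on $(v,\xi)$. By compactness there are $r_0,C>0$ such that, for $|\xi|\le r_0$, it is timelike and has length at least $L(\gamma_v|_{[0,1]})-C|\xi|$.

Use these curves to move the initial point of each maximizer from $x$ to $z$, where $\operatorname{dist}(x,z)\le r_0$. This gives $\hat d(z,y_n)\ge\hat d(x,y_n)-C\operatorname{dist}(x,z)$ for large $n$. Hence $\tau_\omega(z)\le\tau_\omega(x)+C\operatorname{dist}(x,z)$. The constants do not depend on $x$, so $\tau_\omega$ is Lipschitz. ∎

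**Proof of (b).** For any calibration $\tau$ of $\alpha$, the function $u=\tau-F$ descends to $M$. A connector $\gamma$ from $p$ to $q$ gives $u(p)-u(q)\le\int_\gamma\omega$. So the oscillation of $u$ is bounded independently of $\tau$.

For $v\in\mathfrak V(\tau)$ we have
$$A(\gamma_v|_{[s,t]})=u(\gamma_v(s))-u(\gamma_v(t)).$$
Lemma 4 now gives $|v|_g\ge\kappa(\alpha)$. Dividing by $t-s\to\infty$ shows that every limit measure $\mu$ satisfies $\alpha(\rho(\mu))=\mathfrak L(\mu)$. Limit measures are invariant, as in Section 3, so $\mu\in\mathfrak M_\alpha$.

Finally, define the **defect**
$$\delta_\tau(v)=\tau(\bar\gamma_v(1))-\tau(\bar\gamma_v(-1))-L(\gamma_v|_{[-1,1]}),$$
where $\bar\gamma_v$ is any lift. It is continuous and nonnegative, and it dominates the corresponding quantity for any subinterval of $[-1,1]$. For $\mu\in\mathfrak M$, invariance gives
$$\int\delta_\tau\,d\mu=2\big(\alpha(\rho(\mu))-\mathfrak L(\mu)\big).\tag{3}$$
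If $\mu\in\mathfrak M_\alpha$, then $\delta_\tau$ vanishes on the invariant set $\operatorname{supp}\mu$, so $\operatorname{supp}\mu\subset\mathfrak V(\tau)$. A maximal measure with rotation vector $h_\alpha$ is a nonzero element of $\mathfrak M_\alpha$. ∎

**Proof of (c).** For $l>0$, the reverse Cauchy–Schwarz inequality shows that $|\iota|^g\ge l$ if and only if $\iota(v)\ge l|v|_g$ for all timelike $v$. So $\min_p|\omega_p|^g\ge l$ implies $\alpha\ge l\,\mathfrak l$, by integration against maximal measures. Hence $l\le1$.

Conversely, $u=\tau_\omega-F$ satisfies $(\omega+du)(v)\ge|v|_g$ for all timelike $v$ at almost every point. Take a finite partition of unity $\chi_i$ subordinate to charts. Let $u_{i,n}$ be the mollification of $u$ at scale $1/n$ in the $i$-th chart, and put
$$\omega_n=\omega+d\sum_i\chi_iu_{i,n}=\sum_i\chi_i(\omega+du_{i,n})+\sum_i(u_{i,n}-u)\,d\chi_i .$$
These smooth forms represent $\alpha$ and are uniformly bounded. The last sum tends uniformly to $0$, and $du_{i,n}$ averages $du$ over shrinking balls.

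So every limit point $\iota$ of a sequence $\omega_n(p_n)$ satisfies $\iota(v)\ge|v|_g$ for all timelike $v$; to see this, extend $v$ with constant components in each chart. Thus $|\iota|^g\ge1$. Since $|\cdot|^g$ is continuous at such covectors, $\liminf_n\min_p|\omega_n(p)|^g\ge1$. ∎

## 5. Proof of Theorem 4

Unlike the length, its square $q(v)=-g(v,v)$ is smooth across the light cone. In Minkowski space, $q(v+w)-2q(v)-2q(w)=|v-w|^2$ whenever $v$ and $w$ have the same time component. The next lemma is a perturbation of this identity.

**Lemma 5.** *There is $C=C(M,g,g_R)$ with the following property. If $v,w\in\mathcal C$ violate (B), then there are $\theta>0$ and neighbourhoods $V\ni v$, $W\ni w$ in $\mathcal C$ such that*
$$\delta_\tau(v')+\delta_\tau(w')\ge\theta\qquad(v'\in V,\ w'\in W)$$
*for every normalized calibration $\tau$, of any class.*

*Proof.* The left side of (B) is bounded. By compactness, it suffices to find for each $p\in M$ a neighbourhood $U$ and a constant that works for vectors over $U$.

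**Step 1: Taylor expansion.** Choose coordinates $(x^0,x^1,\dots)$ centred at $p$ in which $g_p$ is the Minkowski metric and $\partial_0$ is future-directed. Work in a convex normal neighbourhood $N$ on which $dx^0>0$ on causal vectors, and identify $N$ with a lift to $\bar M$. The function $\sigma(x,y)=q(\exp_x^{-1}y)$ is smooth on $N\times N$. For $v,w\in TN$ near $0_p$, put
$$G(v,w)=\sigma(\exp(-v),\exp w)-2q(v)-2q(w).$$
In coordinates write $w-v=(\xi,\eta)$, where $\xi$ is the difference of base points and $\eta$ the difference of components. Derivatives of $G$ are taken in its second argument. We need three facts.

- $G(v,v)=0$.
- $\partial_\eta G(v,v)=0$. Indeed, by the Gauss lemma the derivative of the first term is $-4g(d\exp_v v,d\exp_v\eta)=-4g(v,\eta)$, which is also the derivative of $2q(w)$.
- $G(0_p,w)=-q(w)$ for $w\in T_pM$. Hence $\frac12\partial_\eta^2G(0_p,0_p)[\eta,\eta]=|\eta|^2$ when $\eta^0=0$.

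Let $\mathcal N$ be a small closed coordinate ball about $0_p$ in $TN$, and let $P_v=\partial_\xi G(v,v)$. For $v,w\in\mathcal N$ with $\eta^0=0$, Taylor's formula gives
$$G(v,w)\ge P_v(\xi)+\tfrac34|\eta|^2-C'|\xi|(|\xi|+|\eta|).$$
Apply this also with $v$ and $w$ exchanged, and use that $P_v$ is Lipschitz in $v$. Absorbing the mixed term, we obtain a constant $\Lambda$ such that
$$G(v,w)\ge\Delta+s,\qquad G(w,v)\ge\Delta-s,\qquad |s|\le\Lambda|\xi|,\tag{4}$$
where $s=P_v(\xi)$ and $\Delta=\frac12|\eta|^2-\Lambda|\xi|^2$.

**Step 2: rescaling.** Choose a small $r>0$, and then a small neighbourhood $U$ of $p$ with compact closure in $N$, so that every causal vector $v$ over $U$ with $v^0=r$ satisfies:

- $v\in\mathcal N$;
- the segment $\exp(tv)$, $|t|\le1$, lies in $N$ and has Riemannian length less than $1$;
- $x^0(\exp(-v))<0<x^0(\exp v)$.

Rescale the unit causal vectors over $U$ to have $v^0=r$, keeping their names and defects. This rescaling is bi-Lipschitz and changes $|v|_g$ by bounded factors.

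Put $m=|v|_g+|w|_g$ and $Q=m^2+\Delta$. Since $2q(v)+2q(w)\ge m^2$, (4) gives
$$\sigma_1:=\sigma(\exp(-v),\exp w)\ge Q+s,\qquad \sigma_2:=\sigma(\exp(-w),\exp v)\ge Q-s.$$

**Step 3: the case $\Delta>0$ and $s^2<Q\Delta$.** Here $Q^2-s^2>Qm^2\ge m^4$. So $\sigma_1,\sigma_2>0$, and
$$\sqrt{\sigma_1}+\sqrt{\sigma_2}\ge2(Q^2-s^2)^{1/4}>2m.$$
The geodesics from $\exp(-v)$ to $\exp w$ and from $\exp(-w)$ to $\exp v$ are therefore timelike. They are future-directed because $x^0$ increases.

The original two segments have total length $2m$, and the total increment of $\tau$ is the same over both pairs of segments. Hence
$$\delta_\tau(v)+\delta_\tau(w)\ge\sqrt{\sigma_1}+\sqrt{\sigma_2}-2m>0.$$
The middle expression is continuous in $(v,w)$ and independent of $\tau$, and the first inequality holds as long as $\sigma_1,\sigma_2>0$. This gives $\theta$, $V$ and $W$.

**Step 4: in all other cases (B) holds.** We claim that $|\eta|(|\eta|+m)\le\text{const}\cdot|\xi|$. If $|\eta|^2\le4\Lambda|\xi|^2$, this is clear because $|\eta|+m$ is bounded. Otherwise $\Delta>\frac14|\eta|^2>0$. As we are not in the case of Step 3,
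$$\big(m^2+\tfrac14|\eta|^2\big)\,\tfrac14|\eta|^2\le Q\Delta\le s^2\le\Lambda^2|\xi|^2,$$
which proves the claim. Since $\operatorname{dist}(v,w)$ is comparable to $|\xi|+|\eta|$, and all these quantities are bounded, (B) follows with a constant uniform over $U$. ∎

**Proof of Theorem 4.** We may normalize all calibrations. On $\mathfrak V(\tau)$ the defect vanishes, so Lemma 5 gives (B) there. With Theorem 3(b), this proves part (b).

Now let $\mu$ be maximal and $h=\rho(\mu)$. By duality, $\mathfrak l(h)$ is the infimum of $\alpha(h)$ over linear $\alpha\ge\mathfrak l$. Such an $\alpha$ lies in $\mathfrak T^*$, and adding an arbitrarily small interior class makes it interior. Dividing it then by $\mathfrak l^*(\alpha)\ge1$ does not increase $\alpha(h)$. So the infimum may be taken over normalized interior classes. By Theorem 3(a) and (3),
$$\inf_\tau\int\delta_\tau\,d\mu=0,\tag{5}$$
where $\tau$ runs over all normalized calibrations.

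Suppose that $v,w\in\operatorname{supp}\mu$ violate (B), and take $\theta,V,W$ from Lemma 5. Each $\delta_\tau$ is at least $\theta/2$ on all of $V$ or on all of $W$. So
$$\int\delta_\tau\,d\mu\ge\tfrac\theta2\min(\mu(V),\mu(W))>0$$
for every $\tau$, contradicting (5). This proves (B) on $\operatorname{supp}\mu$.

Finally, let $\alpha$ satisfy (N), and let $\mu\in\mathfrak M_\alpha$. If $\mathfrak l^*(\alpha)>0$, then
$$\mathfrak L(\mu)=\alpha(\rho(\mu))/\mathfrak l^*(\alpha)\ge\mathfrak l(\rho(\mu)).$$
If $\mathfrak l^*(\alpha)=0$, then $\rho(\mu)\in\ker\alpha$, so $\mathfrak l(\rho(\mu))=0$. In both cases $\mu$ is maximal. Since $\mathfrak M_\alpha$ is closed under addition, any two vectors of $\operatorname{supp}\mathfrak M_\alpha$ lie in the support of one maximal measure. Thus (B) holds on $\operatorname{supp}\mathfrak M_\alpha$, which proves part (a). ∎

## 6. Condition (N) cannot be dropped

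For $\alpha=0$ we have $\mathfrak M_\alpha=\mathfrak M$, so injectivity already fails on a flat torus. It can also fail for $\alpha\ne0$. On $\mathbb R^3/\mathbb Z^3$, time-oriented by $dt>0$, take
$$g=-dt^2+(dx-f(x)\,dt)^2+dz^2,\qquad f(x)=2\sin^2(\pi x).$$

Causal curves satisfy $|\dot x|\le3\dot t$ and $|\dot z|\le\dot t$, so the levels of $t$ are Cauchy surfaces in $\mathbb R^3$. The curves with $\dot t=1$, $\dot z=0$, $\dot x=f(x)+\sqrt2-1$ are timelike. They are closed, because $\int_0^1(f+\sqrt2-1)^{-1}dx=1$. Hence $g$ is of class A.

Causal curves cross the planes $x\in\frac12+\mathbb Z$ only in the positive direction, so $\alpha=[dx]\in\mathfrak T^*$. Along $\{x=0\}$ the metric agrees with the flat one to first order. Therefore $s\mapsto(s,0,0)$ and $s\mapsto(2s,0,s)$, in coordinates $(t,x,z)$, are closed timelike geodesics. The class $\alpha$ vanishes on both. So $\mathfrak l^*(\alpha)=0$, and both geodesics carry measures in $\mathfrak M_\alpha$. They cross at the origin, so $\pi$ is not injective even on the timelike part of $\operatorname{supp}\mathfrak M_\alpha$.
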